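\documentclass[12pt,a4paper]{article}

\usepackage[left=1.5in, right=1in, top=1in, bottom=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Ci}{\mathbf S}
\newcommand{\Hy}{\mathbf H}
\newcommand{\hi}{\mathbf H^\infty_\C}
\newcommand{\iso}{\operatorname{Isom}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Cart}{\operatorname{Cart}}

\title{Complex hyperbolic representations of $SL_2(\R)$\\ from the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of Ruiz Stolowicz's theorem on the existence and uniqueness of a two-parameter family of irreducible representations of $PSL_2(\R)$ on the infinite-dimensional complex hyperbolic space. The representations are read off from the Fourier series of $(1-z)^a(1-\bar z)^b$. The one inequality needed follows from the monotonicity of the binomial coefficients.
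\end{abstract}

\section*{Introduction}

\subsection{Context}

The group $PSL_2(\R)$ acts irreducibly on $\hi$ in many ways. One family of actions is obtained by complexifying the real hyperbolic representations of Delzant \& Py \cite{DP} and Monod \& Py \cite{MP}. A second one is due to Monod \cite{M}. In \cite{R22}, Ruiz Stolowicz joined them into a two-parameter family. His proof combines the two known families on a parabolic subgroup, and extends the result to the whole group by verifying the relations of a presentation of $SL_2(\R)$.

\smallskip

He later enlarged the family and proved that the enlarged list is complete \cite[Theorem 3.2.2]{R26}. That work develops GNS constructions for kernels of complex negative type and of M\"obius type, and it refers to \cite{R22} for existence in the original range of parameters. It also reports an independent classification, by different methods, due to Liang, Long \& Viola. I have not seen their work and make no comparison with it.

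\smallskip

The proof given here needs neither of the one-parameter families, no presentation of the group, no theory of kernels and no theorem on preservation of types. The Hilbert space is written down explicitly, and the whole group acts by a single formula.

\subsection{Statements}

An irreducible representation $\rho$ has two invariants, recalled in Subsection \ref{sub:inv}. The \emph{displacement} $\ell(\rho)$ is the factor by which $\rho$ multiplies translation lengths. The \emph{Cartan argument} $\Arg(\rho)$ is $\pi/2$ times the factor by which it multiplies the K\"ahler class.

\begin{teo}\label{main}
Let $0<t<2$ and $|r|\leq\frac\pi2\min\{t,2-t\}$, with $(t,r)\neq(1,\pm\frac\pi2)$. There is a continuous irreducible representation $\rho_{t,r}\colon PSL_2(\R)\to\iso(\hi)$ with $\ell(\rho_{t,r})=t$ and $\Arg(\rho_{t,r})=r$. Any two such representations are conjugate by a holomorphic isometry.
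\end{teo}

The case $0<t<1$, $0\leq r\leq\frac{t\pi}2$ is the main theorem of \cite{R22}, and the case $t=1$ is its complement in \cite[Theorem 2.3.1]{R22}. The case $t>1$ is in \cite{R26}; here it requires no additional argument.

In the coordinates $a=\frac t2+\frac r\pi$ and $b=\frac t2-\frac r\pi$, the parameters fill the square $[0,1]^2$ without its corners. On the unit circle,
$$(1-z)^a(1-\bar z)^b=\Big(1-\sum_{n\geq1}p_nz^n\Big)\Big(1-\sum_{n\geq1}q_nz^{-n}\Big),$$
where $(p_n)$ and $(q_n)$ are non-negative and non-increasing, each with sum at most $1$. For $n\geq1$ the coefficient of $z^n$ is therefore
$$-p_n+\sum_{k\geq1}q_kp_{n+k}\leq-p_n+p_{n+1}\leq0,$$
and the same holds for $z^{-n}$. Only the constant term is positive, so the series describes a circle of isotropic vectors for a form of signature $(1,\infty)$. An elementary lemma on Gram matrices then gives both the action of the group and its uniqueness.

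\smallskip

Several ingredients come from elsewhere. The inequality above is a discrete form of Vigon's theorem on ``philanthropists'' in the theory of L\'evy processes (see \cite{V} and \cite[Theorem 1.3]{DTW}). The action is a form of the non-unitary principal series of the universal cover of $SL_2(\R)$ (see \cite{S}), whose spherical case is used in \cite{DP,MP}. The closest earlier use of the function $(1-z)^a(1-\bar z)^b$ is by Wang \& Yang \cite[Section 3]{WY}, who obtain from it obstructions for representations of $PU(1,n)$, $n\geq2$. Integrating by parts, they find a recurrence for its Fourier coefficients, which would also give the signs above; they record the cases $ab=0$ and $a=b$. The uniqueness proof is a shortened form of the study of the parabolic subgroup in \cite{BIM,MP,R22}, expressed through Gram matrices of boundary points as in \cite{R26,WY}. The contribution of this note is the direct construction and the resulting short proof.

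\section{Preliminaries}

This section contains conventions and three lemmas of a standard kind. Proofs of the lemmas are included, so that only general facts about hyperbolic spaces have to be quoted.

\subsection{Hyperbolic spaces and total families}

Let $N$ be a separable complex Hilbert space of dimension $1\leq m\leq\infty$. On $H=\C\oplus N$ consider the Hermitian form
$$B(z\oplus u,w\oplus v)=z\bar w-\langle u,v\rangle,$$
linear in the first variable. The space $\Hy^m_\C$ is the set of positive lines of $H$, with the metric
$$\cosh d([u],[v])=\frac{|B(u,v)|}{\sqrt{B(u,u)B(v,v)}}.$$
The following facts will be used freely (see \cite{BIM,DSU} and \cite[Section 2]{M}).
\begin{enumerate}
\item The space $\Hy^m_\C$ is complete and CAT($-1$). Its boundary $\partial\Hy^m_\C$ is the set of isotropic lines, and $\overline{\Hy}{}^m_\C=\Hy^m_\C\cup\partial\Hy^m_\C$ carries the topology of the projective space. Distinct points of $\overline{\Hy}{}^m_\C$ are never $B$-orthogonal.
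\item If $B(o,o)=1$, then $\langle u,v\rangle_o=2B(u,o)B(o,v)-B(u,v)$ is a Hilbert product defining the topology of $H$.
\item The linear bijections of $H$ preserving $B$ are continuous and form a group $U(B)$. They induce the \emph{holomorphic} isometries, a subgroup of index $2$ of $\iso(\Hy^m_\C)$. Two lifts of such an isometry differ by a scalar of modulus $1$.
\item The \emph{Cartan invariant}
$$\Cart([u],[v],[w])=\Arg\big(B(u,v)B(v,w)B(w,u)\big)\in[-\tfrac\pi2,\tfrac\pi2]$$
is a continuous alternating cocycle on $\Hy^m_\C$. The same formula extends it continuously to triples of distinct boundary points.
\end{enumerate}

A \emph{hyperbolic subspace} is the set of positive lines of a closed complex subspace of $H$ that contains a positive vector. A family of vectors is \emph{total} if its span is dense.

\begin{lem}\label{gram}
Let $(v_j)_{j\in J}$ be a total family of non-zero isotropic vectors of $H$.
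\begin{enumerate}
\item If $(v'_j)_{j\in J}$ is total in another such space $(H',B')$ and $B'(v'_j,v'_k)=B(v_j,v_k)$ for all $j,k$, then there is a linear bijection $T\colon H\to H'$ preserving the forms with $Tv_j=v'_j$.
\item If there are at least three distinct points $[v_j]$, then a holomorphic isometry fixing every $[v_j]$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
1. By density there is a finite sum $o=\sum s_jv_j$ with $B(o,o)=1$. Then $o'=\sum s_jv'_j$ satisfies $B'(o',o')=1$, and $\langle v_j,v_k\rangle_o=\langle v'_j,v'_k\rangle_{o'}$ for all $j,k$. Hence $v_j\mapsto v'_j$ extends to a unitary map between these two Hilbert spaces. It preserves the forms on a dense subspace, and thus everywhere.

2. A lift satisfies $Tv_j=\mu_jv_j$, and $\mu_j\bar\mu_l=1$ whenever $[v_j]\neq[v_l]$. Given $j,k$, choose $[v_l]$ different from $[v_j]$ and $[v_k]$. Then $\mu_j=1/\bar\mu_l=\mu_k$, so $T$ is a scalar.
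\end{proof}

The \emph{displacement} of an isometry $g$ is $\ell(g)=\inf_xd(gx,x)$. The isometry is \emph{hyperbolic} if it acts on some geodesic line as a non-trivial translation. In that case $\ell(g)$ is the length of the translation.

\begin{lem}\label{hyp}
Suppose that $T\in U(B)$ fixes two distinct boundary points $[v_+]$ and $[v_-]$, with $Tv_+=\mu v_+$. Then $\ell(T)=\big|\log|\mu|\big|$. If $|\mu|>1$, then $T$ is hyperbolic and $T^nx\to[v_+]$ for every $x\in\overline{\Hy}{}^m_\C\setminus\{[v_-]\}$.
\end{lem}

\begin{proof}
Rescale $v_-$ and $T$ so that $B(v_+,v_-)=1$ and $\mu>0$. Then $Tv_-=\mu^{-1}v_-$, so $T$ translates the geodesic $s\mapsto[e^sv_++e^{-s}v_-]$ by $\log\mu$. On $v_+^\perp\cap v_-^\perp$ the map $T$ is unitary for the Hilbert product $-B$. Hence, if $\mu>1$, then $\mu^{-n}T^nu\to B(u,v_-)v_+$ for every $u\in H$. Finally, $B(u,v_-)\neq0$ when $[u]\in\overline{\Hy}{}^m_\C\setminus\{[v_-]\}$.
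\end{proof}

The lemma applies to the two ends of the axis of any holomorphic hyperbolic isometry. They are called its \emph{attracting} point $[v_+]$ and its \emph{repelling} point $[v_-]$.

\subsection{Representations and their invariants}\label{sub:inv}

Identify $\Hy^1_\C$ with the unit disc through $z\mapsto[1\oplus z]$, and its boundary with the unit circle $\Ci$. The group $G=PSL_2(\R)\cong\iso(\Hy^1_\C)_o$ consists of the maps
\begin{equation}\label{mob}
g(z)=\theta\,\frac{z-\gamma}{1-\bar\gamma z},\qquad|\theta|=1,\quad|\gamma|<1,
\end{equation}
and acts doubly transitively on $\Ci$. Every hyperbolic element is conjugate to one of the maps
$$h_\lambda(z)=\frac{z+u}{1+uz},\qquad\lambda>0,\quad\lambda^2=\frac{1+u}{1-u},$$
and $\ell(h_\lambda)=|\log\lambda|$. For $\lambda>1$, the attracting point of $h_\lambda$ is $1$ and the repelling point is $-1$.

The Cayley map $\kappa(x)=\frac{x+i}{x-i}$ identifies $\R\cup\{\infty\}$ with $\Ci$ and sends $(1,0,\infty)$ to $(i,-1,1)$. Note that $\Cart(i,-1,1)=\Arg\big(2(1+i)^2\big)=\frac\pi2$. In the coordinate $x$, the stabilizer $P$ of $1\in\Ci$ is the group of maps $x\mapsto\lambda^2x+y$, and $h_\lambda$ is $x\mapsto\lambda^2x$.

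A \emph{representation} is a homomorphism $\rho\colon G\to\iso(\Hy^m_\C)$ with continuous orbit maps. Its values are holomorphic, because $G$ has no subgroup of index $2$. It is \emph{irreducible} if it preserves no set of one or two points of $\overline{\Hy}{}^m_\C$ and no proper hyperbolic subspace. The invariants of \cite{M,R22} are the following.
\begin{itemize}
\item For $t>0$, the equality $\ell(\rho)=t$ means that for every hyperbolic $g$ the isometry $\rho(g)$ is hyperbolic and $\ell(\rho(g))=t\ell(g)$. Asking for this proportionality only as $\ell(g)\to\infty$ is equivalent, as one sees by taking powers.
\item The continuous cohomology $H^2_c(G,\R)$ is a line, spanned by the class of $\Cart(g_0y,g_1y,g_2y)$, where $y\in\Hy^1_\C$. The class of $\Cart(\rho(g_0)x,\rho(g_1)x,\rho(g_2)x)$, which does not depend on $x\in\Hy^m_\C$, is $s$ times this generator for some $s\in\R$. One sets $\Arg(\rho)=\frac{s\pi}2$.
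\end{itemize}
Conjugation by an antiholomorphic isometry changes the sign of $\Arg(\rho)$, so one may always arrange that $\Arg(\rho)\geq0$, as in \cite{R22}.

\begin{lem}\label{boundary}
If $\ell(\rho)>0$, there is an injective equivariant map $\phi\colon\Ci\to\partial\Hy^m_\C$ such that $\phi(1)$ is the attracting point of $\rho(h_2)$. It satisfies
\begin{equation}\label{arg}
\Arg(\rho)=\Cart\big(\phi(i),\phi(-1),\phi(1)\big).
\end{equation}
\end{lem}

\begin{proof}
Write $h=h_2$ and let $\eta$ be the attracting point of $\rho(h)$. For $p\in P$ the sequence $h^{-n}ph^n$ converges in $P$. Hence, for $x\in\Hy^m_\C$, the sequences $\rho(p)\rho(h)^nx$ and $\rho(h)^nx$ stay at bounded distance, and their limits $\rho(p)\eta$ and $\eta$ coincide. Thus $\phi(g(1))=\rho(g)\eta$ is well defined and equivariant. The rotation $z\mapsto-z$ conjugates $h$ to $h^{-1}$, so $\phi(-1)$ is the repelling point of $\rho(h)$. In particular $\phi(-1)\neq\phi(1)$, and $\phi$ is injective by double transitivity.

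Let $K$ be the stabilizer of a point $y\in\Hy^1_\C$. A group of isometries of a complete CAT($0$) space with a bounded orbit has a fixed point \cite[II.2.8]{BH}, so $\rho(K)$ fixes some $x\in\Hy^m_\C$. By the definition of $s$ there is a continuous left-invariant function $\beta$ on $G^2$ with
\begin{multline*}
\Cart(\rho(g_0)x,\rho(g_1)x,\rho(g_2)x)-s\Cart(g_0y,g_1y,g_2y)\\
=\beta(g_0,g_1)+\beta(g_1,g_2)-\beta(g_0,g_2).
\end{multline*}
After averaging each variable over $K$ on the right, $\beta$ may be taken to be an invariant function on pairs of points of $\Hy^1_\C$. It is then symmetric, because any two points are exchanged by an element of $G$. Exchanging $g_0$ and $g_2$ now preserves the right side and changes the sign of the left side, so both vanish. Choose $g_0,g_1,g_2$ sending $1$ to $i,-1,1$, replace each $g_j$ by $g_jh^n$, and let $n\to\infty$. This gives $\Cart(\phi(i),\phi(-1),\phi(1))=s\Cart(i,-1,1)=\frac{s\pi}2$.
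\end{proof}

The right side of \eqref{arg} is the quantity $\Arg(K(1))$ that serves as the definition of $\Arg(\rho)$ in \cite[Subsection 2.1]{R22}. The two definitions given in that paper are therefore both covered.

\section{The two-parameter family}

In Subsection \ref{sub:uniq} it is shown that the two invariants determine an irreducible representation. The space is built in Subsection \ref{sub:circle} and the action in Subsection \ref{sub:action}.

\subsection{The invariants determine the representation}\label{sub:uniq}

\begin{teo}\label{uniq}
Let $\rho$ and $\rho'$ be irreducible representations on $\Hy^m_\C$ and $\Hy^{m'}_\C$. If $\ell(\rho)=\ell(\rho')=t>0$ and $\Arg(\rho)=\Arg(\rho')=r$, then $m=m'$ and the two representations are conjugate by a holomorphic isometry.
\end{teo}

\begin{proof}
Let $\phi$ be the map of Lemma \ref{boundary}. Choose a lift $w_\infty$ of $\phi(\kappa(\infty))$ and, for $x\in\R$, let $w_x$ be the lift of $\phi(\kappa(x))$ with $B(w_x,w_\infty)=1$. By \eqref{arg}, the argument of $B(w_1,w_0)$ is $r$. Replacing $w_\infty$ by a positive multiple, assume that $B(w_1,w_0)=e^{ir}$.

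For $p\in P$, let $T_p$ be the unique lift of $\rho(p)$ such that $T_pw_\infty=\chi(p)w_\infty$ with $\chi(p)>0$. The map $\chi$ is a homomorphism, so it is trivial on the translations, which are commutators in $P$. By Lemma \ref{hyp}, the additive function $s\mapsto\log\chi(h_{e^s})$ has absolute value $t|s|$. It is thus continuous and equal to $\pm ts$. The sign is $+$ because $[w_\infty]$ is the attracting point of $\rho(h_2)$. Consequently $\chi(p)=\lambda^t$ when $p$ is $x\mapsto\lambda^2x+y$.

The vector $\chi(p)T_pw_x$ lifts $\phi(\kappa(p(x)))$, and its product with $w_\infty$ is $B(T_pw_x,T_pw_\infty)=1$. Hence it equals $w_{p(x)}$. Given $x>y$, take the element $p\in P$ with $p(1)=x$ and $p(0)=y$. It has $\lambda^2=x-y$, so
$$B(w_x,w_y)=\chi(p)^2B(w_1,w_0)=(x-y)^te^{ir}.$$
All the products of the family $(w_x)_{x\in\R\cup\{\infty\}}$ are therefore determined by $t$ and $r$. Its closed span is invariant and contains the positive vector $w_0+w_\infty$, so the family is total by irreducibility.

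The same construction for $\rho'$ gives a family $(w'_x)$, and Lemma \ref{gram}.1 gives $T$ with $Tw_x=w'_x$. For $g\in G$, the isometries $T\rho(g)T^{-1}$ and $\rho'(g)$ permute the points $[w'_x]$ in the same way. They are equal by Lemma \ref{gram}.2.
\end{proof}

\subsection{A circle of isotropic vectors}\label{sub:circle}

Fix $a,b\in[0,1]$, not both integers, and put $t=a+b>0$. Using principal powers, define on the closed unit disc the continuous function
$$F(z)=(1-z)^a(1-\bar z)^b.$$
It vanishes only at $z=1$, and $\overline{F(z)}=F(\bar z)$.

\begin{lem}\label{signs}
There is a summable family $(c_n)_{n\in\Z}$ of non-negative numbers such that
$$F(z)=c_0-\sum_{n\neq0}c_nz^n\qquad(z\in\Ci).$$
Moreover $c_0>0$, and $c_n>0$ for infinitely many $n$.
\end{lem}

\begin{proof}
For $|z|<1$ the binomial series reads
$$(1-z)^a=1-\sum_{n\geq1}p_nz^n,\qquad p_1=a,\quad p_{n+1}=\frac{n-a}{n+1}\,p_n.$$
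The sequence $(p_n)$ is non-negative and non-increasing, and it is strictly decreasing if $0<a<1$. Letting $z\to1^-$ shows that $\sum p_n\leq1$, so the expansion holds, with absolute convergence, on the closed disc. Let $(q_n)$ be the corresponding sequence for $b$. Multiplying the two series, with $\bar z=z^{-1}$, gives $c_0=1+\sum_{k\geq1}p_kq_k$ and, for $n\geq1$,
\begin{align*}
c_n&=p_n-\sum_{k\geq1}q_kp_{n+k}\geq p_n-p_{n+1},\\
c_{-n}&=q_n-\sum_{k\geq1}p_kq_{n+k}\geq q_n-q_{n+1}.
\end{align*}
All the claims follow, since $a$ or $b$ lies in $(0,1)$.
\end{proof}

Let $I=\{n\in\Z\mid c_n>0\}$ and $H=\ell^2(I)$, with the form
$$B(u,u')=u_0\overline{u'_0}-\sum_{n\in I\setminus\{0\}}u_n\overline{u'_n}.$$
The associated hyperbolic space is $\hi$. For $z\in\Ci$ put $v_z=(\sqrt{c_n}\,z^n)_{n\in I}\in H$. Then
\begin{equation}\label{kernel}
B(v_z,v_w)=F(z\bar w),
\end{equation}
so the $[v_z]$ are pairwise distinct points of $\partial\hi$. The family $(v_z)$ is total. Indeed, if $u$ is orthogonal in $\ell^2(I)$ to every $v_z$, then the absolutely convergent Fourier series $\sum\sqrt{c_n}\,\overline{u_n}\,z^n$ vanishes identically, and so $u=0$.

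\subsection{The representations}\label{sub:action}

\begin{prop}\label{action}
There is a representation $\rho\colon G\to\iso(\hi)$ such that $\rho(g)[v_z]=[v_{g(z)}]$ for all $g\in G$ and $z\in\Ci$. It is irreducible, $\ell(\rho)=a+b$ and $\Arg(\rho)=(a-b)\frac\pi2$.
\end{prop}

\begin{proof}
\emph{The action.} For $g$ as in \eqref{mob} and distinct $z,w\in\Ci$,
$$\big(1-g(z)\overline{g(w)}\big)(1-z\bar\gamma)(1-\gamma\bar w)=(1-|\gamma|^2)(1-z\bar w).$$
The factor $1-|\gamma|^2$ is positive, and the other four have arguments in $(-\frac\pi2,\frac\pi2)$. The sums of the arguments on the two sides thus differ by less than $2\pi$, and so they are equal. Hence the identity may be raised to the power $a$, and its conjugate to the power $b$, factor by factor. The product of the results is
$$m_g(z)\overline{m_g(w)}\,F\big(g(z)\overline{g(w)}\big)=F(z\bar w),\qquad\text{where }\ m_g(z)=\frac{F(z\bar\gamma)}{(1-|\gamma|^2)^{t/2}}\neq0.$$
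For $z=w$ this holds too, both sides being zero. By \eqref{kernel} and Lemma \ref{gram}.1 there is $T_g\in U(B)$ with
\begin{equation}\label{Tg}
T_gv_z=m_g(z)\,v_{g(z)}.
\end{equation}
Let $\rho(g)$ be the induced isometry. The isometries $\rho(g)\rho(g')$ and $\rho(gg')$ agree on every $[v_z]$, so $\rho$ is a homomorphism by Lemma \ref{gram}.2.

\smallskip

\emph{Continuity.} If $u$ is a positive vector in the span of the $v_z$, then $B(T_gu,u)$ is continuous in $g$ by \eqref{kernel} and \eqref{Tg}. Thus $d(\rho(g)[u],[u])\to0$ as $g\to e$. Such points $[u]$ are dense in $\hi$ and $G$ acts by isometries, so every orbit map is continuous.

\smallskip

\emph{The invariants.} For $g=h_\lambda$ one has $\gamma=-u$, where $\lambda^2=\frac{1+u}{1-u}$. Hence
$$m_g(\pm1)=\frac{(1\pm u)^t}{(1-u^2)^{t/2}}=\lambda^{\pm t},\qquad T_gv_{\pm1}=\lambda^{\pm t}v_{\pm1}.$$
By Lemma \ref{hyp}, for $\lambda>1$ the isometry $\rho(h_\lambda)$ is hyperbolic, with displacement $t\log\lambda$ and attracting point $[v_1]$. So $\ell(\rho)=t$, and the map of Lemma \ref{boundary} is $\phi(z)=[v_z]$. Since $F(-1)>0$ and $F(-i)=(1+i)^a(1-i)^b$, formulas \eqref{arg} and \eqref{kernel} give
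$$\Arg(\rho)=\Arg\big(F(-i)F(-1)F(-i)\big)=(a-b)\frac\pi2.$$

\emph{Irreducibility.} Let $Y\subset\overline{\Hy}{}^\infty_\C$ be non-empty, closed and invariant. By Lemma \ref{hyp}, applied to $T_{h_2}$, the set $Y$ contains $[v_1]$ or $[v_{-1}]$. By invariance it contains every $[v_z]$. Hence $Y$ is infinite and its lifts are total. It can be neither a set of one or two points nor the closure of a proper hyperbolic subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $a=\frac t2+\frac r\pi$ and $b=\frac t2-\frac r\pi$. The inequality $|r|\leq\frac\pi2t$ says that $a,b\geq0$, and the inequality $|r|\leq\frac\pi2(2-t)$ says that $a,b\leq1$. The numbers $a$ and $b$ are not both integers, because $0<t<2$ and $(t,r)\neq(1,\pm\frac\pi2)$. Proposition \ref{action} provides $\rho_{t,r}$, and Theorem \ref{uniq} shows that it is unique.
\end{proof}

The closing assertion of \cite{R22}, that the list is complete for $t=1$, follows as well. By \eqref{arg}, an irreducible representation with displacement $1$ has $|\Arg(\rho)|\leq\frac\pi2$. In the case of equality, Theorem \ref{uniq} identifies it with the tautological action on $\Hy^1_\C$ or with its complex conjugate, so its target is not $\hi$.

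\end{document}
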